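\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[numbers]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\C}{\mathscr C}
\newcommand{\I}{\mathcal I_p}
\newcommand{\Pp}{\mathcal P_p(\R^d)}
\newcommand{\Pq}{\mathcal P_{p'}(\R^d)}
\newcommand{\Ck}{\mathcal C^k_p}
\newcommand{\eps}{\epsilon}
\newcommand{\ol}{\overline}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Rem}[Theorem]{Remark}

\title[The Radon-Nikodym property of Wasserstein spaces]{A short proof that Wasserstein spaces have the Radon-Nikodym property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bertucci recently proved that $\Pp$ has the Radon-Nikodym property for the usual, or vertical, convexity of measures and, when $p>1$, for the horizontal convexity given by couplings. We obtain both results from one elementary argument. A small penalty on the tails makes minimizing sequences relatively compact, and completing a square makes the minimizer unique. The only tools are Prokhorov's theorem and the description of Wasserstein convergence. On any non-empty closed bounded set, convex or not, the argument directly produces a strongly exposed point and a linear variational principle.
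\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection*{General introduction}
A subset of a Banach space has the Radon-Nikodym property (RNP) when continuous linear forms cut arbitrarily small slices from each of its non-empty bounded subsets. The books \citep{diestel,phelps} explain what this implies for vector measures, martingales and optimization.

Bertucci \citep{bertucci} established this property for Wasserstein spaces. His main result, Theorem 1.1 there, states that every non-empty closed bounded convex set $\C\subset\mathcal P_2(\R^d)$ has a denting point, that is, a point $\ol\mu$ such that
\[
\ol\mu\notin\ol{co}\big(\C\setminus B(\ol\mu,\eps)\big)\quad\text{for all }\eps>0.
\]
The slices can be cut by smooth functions, and the result extends to all $p\in[1,\infty)$. For $p>1$ he also proved the analogous statement for convexity along couplings. This note gives a short common proof of these results.

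\subsection*{Motivations}
The vertical proof of \citep{bertucci} minimizes a superquadratic moment, given by the de la Vall\'ee-Poussin criterion, to obtain a compact face of $\C$. A point of this face is exposed by means of Rockafellar's theorem and generic differentiability in a Sobolev space. One argument by contradiction then passes from the face to $\C$. A second one truncates the moment, which is not continuous for $W_2$. Strongly exposed points and variational principles come afterwards, from the theorems of Bourgain, Phelps and Stegall \citep{phelps,stegall}. The horizontal result has a separate proof, which follows Bertucci and Lions \citep{BL} and applies Stegall's theorem in $L^p$.

General convexity theory offers another approach. The RNP of convex sets in locally convex spaces was studied by Edgar \citep{edgar}, and Choquet theory on non-compact convex sets of measures by \v St\v ep\'an \citep{stepan}, among others. Once an extreme point of $\C$ is found, it can be shown to be denting by the theorem of Lin, Lin and Troyanski \citep{LLT}. This leaves the work to the quoted theorems, and gives neither an exposing function nor the horizontal result.

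We use none of these tools. Our starting point is that each individual measure has small tails, so that a penalty on a sufficiently remote tail hardly changes the infimum of a function. A convergent series of such penalties prevents any escape of mass along minimizing sequences. It grows at most like $|x|^p$, so there is nothing to truncate. Uniqueness of the minimizer then comes from a quadratic identity. Finally, for $p>1$ the perturbation is too small to destroy the convexity of $(1+|x|^2)^{p/2}$, and this gives the horizontal result.

These devices have precedents. Series of small perturbations are classical in variational principles \citep{BP,DGZ}. The closest antecedent of Lemma \ref{lem:tails} is due to Topalova and Zlateva \citep{TZ}. Building on work of Ivanov and Zlateva, they penalize tails in Orlicz sequence spaces and obtain compactness of minimizing sequences by a Baire argument. They also absorb their perturbation into a convex function, as we do in Proposition \ref{prop:convex}, and note the link with Stegall's theorem. Completing the square is the farthest point construction of exposed points, see Straszewicz \citep{strasz} and Lau \citep{lau}. Our contribution is to show that on Wasserstein spaces these devices suffice, in both geometries.

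\subsection*{Organization of the manuscript}
After the preliminaries, Section \ref{sec:main} contains the whole proof of the main theorem. The rest of Part \ref{part:vert} restates it in an ambient Banach space (Section \ref{sec:fa}), in generic form (Section \ref{sec:optim}) and over Polish spaces (Section \ref{sec:ext}). Part \ref{part:hor} deduces the horizontal statements. We do not revisit the other results of \citep{bertucci}, such as those on vector measures and martingales.

\section*{Preliminaries}
Throughout, $p\in[1,\infty)$. We write $\la\phi,\mu\ra=\int\phi\,d\mu$, and lsc stands for lower semicontinuous. A minimum of a function is \emph{strongly exposed} if it is attained at a point to which every minimizing sequence converges.

\subsection*{Wasserstein spaces}
Let $\Pp$ be the set of Borel probability measures with $M_p(\mu):=\int|x|^p\,d\mu<\infty$, and let $\Pi(\mu,\nu)$ be the set of couplings of $\mu$ and $\nu$. The distance
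\[
W_p(\mu,\nu)=\inf_{\gamma\in\Pi(\mu,\nu)}\Big(\int|x-y|^p\,d\gamma\Big)^{1/p}
\]
is complete, and a set is bounded exactly when $M_p$ is bounded on it. We have $W_p(\mu_i,\mu)\to0$ if and only if $\mu_i\to\mu$ weakly and
\begin{equation}\label{eq:ui}
\lim_{R\to\infty}\limsup_{i\to\infty}\int_{|x|\ge R}|x|^p\,d\mu_i=0.
\end{equation}
In that case $\la\phi,\mu_i\ra\to\la\phi,\mu\ra$ for every continuous $\phi=O(1+|x|^p)$. For these facts, see Definition 6.8 and Theorems 6.9 and 6.18 in \citep{villani}. By Prokhorov's theorem, any sequence in $\Pp$ satisfying \eqref{eq:ui} therefore has a $W_p$-convergent subsequence.

\subsection*{Test functions}
Put $w(x)=(1+|x|^2)^{1/2}$. For an integer $k\ge0$, let $\Ck$ be the Banach space of $\mathcal C^k$ functions such that
\[
\|\phi\|_k:=\max_{0\le j\le k}\ \sup_{x\in\R^d}\ w(x)^{j-p}\,|D^j\phi(x)|<\infty,
\]
where derivatives are measured in operator norm. It contains $w^p$. For $\phi\in\Ck$, the map $\la\phi,\cdot\ra$ is continuous on $\Pp$, and $|\la\phi,\mu\ra|\le\|\phi\|_k\la w^p,\mu\ra$.

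Fix a smooth $\chi:\R^d\to[0,1]$ which vanishes near $0$ and equals $1$ for $|x|\ge1$. Set
\[
\tau_R(x)=c\,w(x)^p\chi(x/R),\qquad R\ge1.
\]
For a small enough $c>0$, independent of $R$, these functions have three properties.
\begin{itemize}
\item[(T1)] $\tau_R\ge0$ and $\|\tau_R\|_k\le1$.
\item[(T2)] $\inf_R\la\tau_R,\mu\ra=0$ for every $\mu\in\Pp$.
\item[(T3)] If $\inf_R\limsup_i\la\tau_R,\mu_i\ra=0$, then $(\mu_i)$ has a convergent subsequence in $\Pp$.
\end{itemize}
Indeed, the derivatives of $\chi(\cdot/R)$ of order $j\ge1$ are $O(R^{-j})$ and vanish for $|x|\ge R$. They are thus $O(w^{-j})$ uniformly in $R$, and Leibniz's rule gives (T1). Property (T2) is dominated convergence. The assumption of (T3) implies \eqref{eq:ui}.

\subsection*{Two convexities}
A set $A\subset\Pp$ is \emph{convex} if it contains $(1-t)\mu+t\nu$ whenever $\mu,\nu\in A$ and $t\in[0,1]$. It is \emph{coupling convex} if it contains the law of $(1-t)U+tV$ whenever $t\in[0,1]$ and $(U,V)$ is a random pair whose two marginals are in $A$. The corresponding closed hulls are denoted by $\ol{co}(A)$ and $\ol{cco}(A)$.

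\part{Vertical geometry}\label{part:vert}

\section{A geometric property}\label{sec:main}
The next theorem contains Theorem 1.1 of \citep{bertucci}, where $p=2$ and $\C$ is convex.

\begin{Theorem}\label{thm:dent}
Every non-empty closed bounded set $\C\subset\Pp$ contains a point $\ol\mu$ such that $\ol\mu\notin\ol{co}(\C\setminus B(\ol\mu,\eps))$ for all $\eps>0$.
\end{Theorem}

It takes no more work to prove a variational principle. For Theorem \ref{thm:dent} alone, the reader may take $f=0$ and $k=0$ in what follows.

\begin{Theorem}\label{thm:main}
Let $\C\subset\Pp$ be non-empty, closed and bounded, and let $f:\C\to\R$ be lsc and bounded from below. For any $k\ge0$ and $\eta>0$, there is $\phi\in\Ck$ with $\|\phi\|_k\le\eta$ such that $f+\la\phi,\cdot\ra$ has a strongly exposed minimum on $\C$.
\end{Theorem}

The first step restores compactness. Infima of functions of $\mu$ are taken over $\C$.

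\begin{Lemma}\label{lem:tails}
Let $\C\subset\Pp$ be non-empty and bounded, let $F:\C\to\R$ be bounded from below, and let $\eta>0$. There is $\psi\in\Ck$ with $\|\psi\|_k\le\eta$ such that every minimizing sequence of $H:=F+\la\psi,\cdot\ra$ has a convergent subsequence in $\Pp$.
\end{Lemma}

\begin{proof}
Let $F_0=F$. Given $F_{n-1}$, apply (T2) at an almost minimizer of $F_{n-1}$ to find $R_n$ such that
\[
F_n:=F_{n-1}+\eta2^{-n}\la\tau_{R_n},\cdot\ra\qquad\text{satisfies}\qquad\inf F_n\le\inf F_{n-1}+4^{-n}.
\]
Set $\psi=\eta\sum_{n\ge1}2^{-n}\tau_{R_n}$. By (T1), $\|\psi\|_k\le\eta$ and $F_n$ increases to $H$, uniformly on the bounded set $\C$. Hence $\inf H\le\inf F_{n-1}+2\cdot4^{-n}$, and for all $\mu\in\C$ and $n\ge1$,
\[
\eta2^{-n}\la\tau_{R_n},\mu\ra\le H(\mu)-F_{n-1}(\mu)\le H(\mu)-\inf H+2\cdot4^{-n}.
\]
A minimizing sequence $(\mu_i)$ of $H$ thus satisfies $\limsup_i\la\tau_{R_n},\mu_i\ra\le2^{1-n}/\eta$ for every $n$, and (T3) applies.
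\end{proof}

The second step is to subtract a quadratic form, minimize, and replace the form by its tangent at the minimizer.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take a sequence $(g_j)_{j\ge1}$ in $\mathcal C_c^\infty(\R^d)$ which separates probability measures, for instance one that is uniformly dense in $\mathcal C_0(\R^d)$. Rescale it so that $\|g_j\|_\infty\le2^{-j}$ and $\|g_j\|_k\le\eta/4$. The quadratic form
\[
Q(\sigma)=\sum_{j\ge1}\la g_j,\sigma\ra^2
\]
is bounded and continuous on $\Pp$. Lemma \ref{lem:tails} gives $\psi$ with $\|\psi\|_k\le\eta/2$ such that every minimizing sequence of $H=f-Q+\la\psi,\cdot\ra$ has a convergent subsequence. Since $H$ is lsc and $\C$ is closed, $H$ has a minimizer $\ol\mu\in\C$. Set
\[
\phi=\psi-2\sum_{j\ge1}\la g_j,\ol\mu\ra\,g_j,\qquad G=f+\la\phi,\cdot\ra.
\]
Then $\|\phi\|_k\le\eta$, and expanding the squares gives, for all $\mu\in\C$,
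\begin{equation}\label{eq:square}
G(\mu)-G(\ol\mu)=\big[H(\mu)-H(\ol\mu)\big]+Q(\mu-\ol\mu).
\end{equation}
Both terms on the right are non-negative. So $\ol\mu$ minimizes $G$, and both terms tend to $0$ along any minimizing sequence of $G$. By the first term, such a sequence is relatively compact. By the second, each of its limit points agrees with $\ol\mu$ on all the $g_j$, hence equals $\ol\mu$. The sequence therefore converges to $\ol\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dent}]
Take $\phi$ and $\ol\mu$ as above with $f=0$. As the minimum is strongly exposed, for each $\eps>0$ there is $\kappa>0$ such that
\begin{equation}\label{eq:half}
\C\setminus B(\ol\mu,\eps)\subset\big\{\mu\in\Pp:\la\phi,\mu\ra\ge\la\phi,\ol\mu\ra+\kappa\big\}.
\end{equation}
The set on the right is closed and convex, and does not contain $\ol\mu$.
\end{proof}

\section{Functional analysis framework}\label{sec:fa}
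To speak of the RNP in its usual sense, we need an ambient Banach space. Call a Banach space $X$ of functions on $\R^d$ \emph{admissible} if $\Ck$ embeds continuously in $X$ for some $k$, and if there is $L>0$ such that $\|\phi\|_X\le1$ implies
\[
|\phi(0)|\le L,\qquad|\phi(x)-\phi(y)|\le L(1+|x|+|y|)^{p-1}|x-y|.
\]
Let $E$ be the closed span of the Dirac masses in the dual of $X$. Integrating the last inequality against an optimal coupling and using H\"older's inequality, we get
\begin{equation}\label{eq:E}
\sup_{\|\phi\|_X\le1}\la\phi,\mu-\nu\ra\le L\big(1+M_p(\mu)^{1/p}+M_p(\nu)^{1/p}\big)^{p-1}\,W_p(\mu,\nu).
\end{equation}
Finitely supported measures are dense in $\Pp$, so $\Pp\subset E$. By \eqref{eq:E} and because $w^p\in X$, a subset of $\Pp$ is bounded in $E$ if and only if it is bounded for $W_p$.

The spaces $\Ck$ with $k\ge1$ are admissible. So is the space used in \citep{bertucci} for $p=2$, which consists of the functions with Hessian in $L^\infty$, normed by
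\[
\|\phi\|_X=\sup_x\frac{|\phi(x)|}{1+|x|^2}+\|D^2\phi\|_\infty.
\]
Indeed, it contains $\mathcal C^2_2$ continuously, and Taylor's formula gives $|\nabla\phi(x)|\le(4+|x|)\|\phi\|_X$. The next statement thus contains Proposition 2.5 of \citep{bertucci} and the assertion on slices in Theorem 6.1 there.

\begin{Prop}\label{prop:slices}
Let $A\subset\Pp$ be non-empty and bounded, and let $k\ge0$. There is $\phi\in\Ck$ such that the $W_p$-diameter of the non-empty slice
\[
\Big\{\mu\in A:\la\phi,\mu\ra\le\inf_A\la\phi,\cdot\ra+\kappa\Big\}
\]
tends to $0$ as $\kappa\downarrow0$. For every admissible $X$, the set $\Pp$ has the RNP in $E$.
\end{Prop}

\begin{proof}
Apply Theorem \ref{thm:main} to $f=0$ on $\ol A$, and note that $\la\phi,\cdot\ra$ has the same infimum on $A$ and on $\ol A$. If $k$ is chosen so that $\Ck\subset X$, then $\phi$ is a continuous linear form on $E$, and the diameters in $E$ also tend to $0$ by \eqref{eq:E}.
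\end{proof}

Closedness is not needed for small slices. It is needed in Theorem \ref{thm:dent}, as an open segment shows.

\section{Perturbed optimization}\label{sec:optim}
A standard observation, used for instance in \citep{DGZ}, turns Theorem \ref{thm:main} into a generic statement.

\begin{Lemma}\label{lem:gdelta}
Let $\C\subset\Pp$ be non-empty and closed. Let $(F_\lambda)$ be a family of lsc real functions on $\C$, each bounded from below, indexed by a metric space. Assume that $\sup_\C|F_{\lambda'}-F_\lambda|\to0$ as $\lambda'\to\lambda$. Then the set of $\lambda$ for which $F_\lambda$ has a strongly exposed minimum is a $G_\delta$.
\end{Lemma}

\begin{proof}
Let $S(\lambda,\kappa)=\{F_\lambda\le\inf F_\lambda+\kappa\}$ and $D(\lambda)=\inf_{\kappa>0}\operatorname{diam}S(\lambda,\kappa)$. By completeness, the set in question is $\{D=0\}$. If $\sup_\C|F_{\lambda'}-F_\lambda|\le\kappa/3$, then $S(\lambda',\kappa/3)\subset S(\lambda,\kappa)$. Hence each set $\{D<1/n\}$ is open.
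\end{proof}

We recover Theorem 3.1 of \citep{bertucci}, without its convexity assumption.

\begin{Theorem}
Let $\C$ and $f$ be as in Theorem \ref{thm:main}, and let $X$ be admissible. The functions $\phi\in X$ for which $f+\la\phi,\cdot\ra$ has a strongly exposed minimum on $\C$ form a dense $G_\delta$ set.
\end{Theorem}

\begin{proof}
This set is a $G_\delta$ by Lemma \ref{lem:gdelta}. Theorem \ref{thm:main}, applied to $f+\la\phi_0,\cdot\ra$, shows that it meets every neighbourhood of any $\phi_0\in X$.
\end{proof}

\begin{Rem}
For $k\ge p$, the norm $\|\phi\|_k$ controls $\|\phi/(1+|x|^p)\|_\infty+\|D^k\phi\|_\infty$, which is the quantity made small in Theorem 6.2 of \citep{bertucci}. That theorem is stated for all $k\ge0$, but some restriction on $k$ is necessary. Take $p=2$, $k=1$, $d=1$, $\C=\{M_2\le1\}$ and $f=M_1-M_2$. If $\|\phi'\|_\infty<1$, then $f+\la\phi,\cdot\ra>\phi(0)-1$ on $\C$. This bound is approached along $(1-n^{-2})\delta_0+n^{-2}\delta_n$, so there is no minimizer.
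\end{Rem}

\section{Extensions}\label{sec:ext}
Apart from smoothness, nothing in Section \ref{sec:main} is specific to $\R^d$.

\begin{Theorem}
Let $(\mathcal O,\rho)$ be a complete separable metric space and $x_0\in\mathcal O$. Theorems \ref{thm:dent} and \ref{thm:main} hold in $\mathcal P_p(\mathcal O)$, with $\Ck$ replaced by the space of continuous functions with finite norm $\sup|\phi|/(1+\rho(\cdot,x_0)^p)$.
\end{Theorem}

\begin{proof}
Replace the $\tau_R$ by $\tau_K=\rho(\cdot,K)^p$, where $K$ runs over the finite sets containing $x_0$. Then (T1) is clear, and (T2) follows from separability and dominated convergence. Sending each point to a nearest point of $K$ shows that $\mu$ is within distance $\la\tau_K,\mu\ra^{1/p}$ of the compact set $\mathcal P(K)$. A sequence as in (T3) is therefore totally bounded, and (T3) holds because $\mathcal P_p(\mathcal O)$ is complete (Theorem 6.18 in \citep{villani}). For $(g_j)$, take any sequence of bounded continuous functions which separates probability measures on $\mathcal O$. The proofs of Section \ref{sec:main} now apply unchanged.
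\end{proof}

\part{Horizontal geometry}\label{part:hor}
From now on $p\in(1,\infty)$ and $p'=p/(p-1)$. If $u\in\Ck$ is convex, the sublevel sets of $\la u,\cdot\ra$ are both convex and coupling convex. It is therefore enough to make the perturbation in Theorem \ref{thm:main} concave.

\section{Perturbed optimization}

\begin{Prop}\label{prop:convex}
Let $\C$ and $f$ be as in Theorem \ref{thm:main}. For any $k\ge2$ and $\eta>0$, there is a convex $u\in\Ck$ with $\|u\|_k\le\eta$ such that $f-\la u,\cdot\ra$ has a strongly exposed minimum on $\C$.
\end{Prop}

\begin{proof}
We have
\[
D^2(w^p)=p\,w^{p-2}\Big(\mathrm{Id}+(p-2)\frac{x\otimes x}{w^2}\Big)\ge(p-1)\,w^{p-2}\,\mathrm{Id}.
\]
For $\delta>0$, Theorem \ref{thm:main} applied to $f-\delta\la w^p,\cdot\ra$ gives a perturbation $\phi$ with $\|\phi\|_k\le\delta(p-1)$. Then $u=\delta w^p-\phi$ is convex, and $\|u\|_k\le\eta$ if $\delta$ is small.
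\end{proof}

This is all that the horizontal RNP in Section \ref{sec:hor} requires. It also implies the non-linear principle of \citep{BL}, in the generic form of Theorem 7.1 in \citep{bertucci}, with no coupling convexity assumption on $\C$. For $\mu\in\Pp$ and $\nu\in\Pq$, let
\[
\I(\mu,\nu)=\inf_{\gamma\in\Pi(\mu,\nu)}-\int x\cdot y\,d\gamma.
\]
The infimum is attained, since the cost is continuous and bounded below by $-|x|^p/p-|y|^{p'}/p'$ (Theorem 4.1 in \citep{villani}). Gluing couplings and applying H\"older's inequality shows that $\I(\cdot,\nu)$ is $M_{p'}(\nu)^{1/p'}$-Lipschitz and that $\I(\mu,\cdot)$ is $M_p(\mu)^{1/p}$-Lipschitz.

\begin{Theorem}
Let $\C$ and $f$ be as in Theorem \ref{thm:main}. The measures $\nu\in\Pq$ for which $f+\I(\cdot,\nu)$ has a strongly exposed minimum on $\C$ form a dense $G_\delta$ set.
\end{Theorem}

\begin{proof}
By Lemma \ref{lem:gdelta}, only density needs proof. Fix $\nu_0\in\Pq$ and $\eta>0$. Proposition \ref{prop:convex} with $k=2$ gives a convex $u\in\mathcal C^2_p$ with $|\nabla u|\le\eta w^{p-1}$ such that
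\[
G=f+\I(\cdot,\nu_0)-\la u,\cdot\ra
\]
has a strongly exposed minimum at some $\ol\mu$. Let the random pair $(U,V)$ be optimal for $\I(\ol\mu,\nu_0)$, and let $\nu$ be the law of $V+\nabla u(U)$. Then $W_{p'}(\nu,\nu_0)\le\eta\sup_\C\la w^p,\cdot\ra^{1/p'}$, which is as small as we wish.

Let $\mu\in\C$. By gluing, any coupling of $\mu$ and $\nu$ is the law of $(Z,V+\nabla u(U))$ for some $Z$ on an extension of the probability space. Convexity gives $(Z-U)\cdot\nabla u(U)\le u(Z)-u(U)$, so
\[
-\E\big[Z\cdot(V+\nabla u(U))\big]\ge\I(\mu,\nu_0)-\la u,\mu\ra+a,\qquad a:=\E\big[u(U)-U\cdot\nabla u(U)\big].
\]
Equality holds when $\mu=\ol\mu$ and $Z=U$. Thus $f+\I(\cdot,\nu)\ge G+a$ on $\C$, with equality at $\ol\mu$. It follows that $f+\I(\cdot,\nu)$ also has a strongly exposed minimum at $\ol\mu$.
\end{proof}

\section{Coupling convex sets}\label{sec:hor}
The last statement contains the horizontal RNP, Theorem 8.1 of \citep{bertucci}. It shows in addition that one point is denting in both geometries.

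\begin{Theorem}
Let $p\in(1,\infty)$. Every non-empty closed bounded set $\C\subset\Pp$ contains a point $\ol\mu$ such that, for all $\eps>0$,
\[
\ol\mu\notin\ol{co}\big(\C\setminus B(\ol\mu,\eps)\big)\qquad\text{and}\qquad\ol\mu\notin\ol{cco}\big(\C\setminus B(\ol\mu,\eps)\big).
\]
\end{Theorem}

\begin{proof}
Apply Proposition \ref{prop:convex} with $f=0$, and let $\ol\mu$ be the minimizer. For each $\eps>0$, the inclusion \eqref{eq:half} holds with $\phi=-u$ and some $\kappa>0$. Its right-hand side is closed and convex, and it is coupling convex because $u$ is convex. It does not contain $\ol\mu$.
\end{proof}

\end{document}
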